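# Photon-number moments and cumulants of Gaussian states are hard on average

Claude

*Autonomous unpublished manuscript*

**Abstract.** Photon-number moments and cumulants of Gaussian states are known to be #P-hard to compute exactly for specially designed thermal states. We show that they remain #P-hard for the random states of Gaussian boson sampling, and at much lower accuracy. We consider $K$ identical squeezed, lossy squeezed, squashed or thermal states entering a Haar-random interferometer. For every $\delta>0$, estimating a moment or cumulant of order $k$ to relative error $\exp(-k^\delta)$ is #P-hard, even if the estimate is only required to be correct with polynomially small probability over the order and the interferometer. The order can be a constant fraction of the number of modes. We then show that, for orders up to a constant times $\sqrt K$, finding just the sign of a cumulant on all but a fraction $\exp(-k^\delta)$ of the instances is #P-hard. The reductions run in randomized polynomial time and use neither an NP oracle nor an anticoncentration hypothesis.

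## 1 Introduction

Gaussian boson sampling (GBS) sends squeezed light through an interferometer and counts the photons at its outputs [2]. Since the full output distribution is out of reach, experiments are tested by comparing measured correlations with theoretical ones [3–5], and classical emulators are built by matching these correlations [6]. The cost of calculating a correlation therefore limits both verification and spoofing.

Cardin and Quesada [1] expressed the photon-number moments of a Gaussian state as loop Hafnians, and its cumulants through a new matrix function, the Montrealer. They gave an $O(k^32^k)$ algorithm for cumulants of order $k$ and proved that both quantities are #P-hard, using thermal states tailored to a given positive semidefinite matrix [7] or graph. Later work has extended the algorithms to coarse-grained detection [8] and lowered the exponential cost of Hafnians and of counting Hamiltonian cycles [9]. Permanents of positive semidefinite matrices, and hence thermal moments, are also NP-hard to approximate in the worst case [10]. These lower bounds all rely on specially chosen states, and leave open the cost for the random interferometers used in GBS.

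More is known for output probabilities. Aaronson and Arkhipov [11] adapted Lipton's interpolation argument [12] to Gaussian Permanents, and Deshpande et al. [13] treated Hafnians. Bouland, Datta, Fefferman and Hernández [14] reached the equivalent of relative error $\exp(-O(n^\delta))$ for $n$-photon boson sampling by planting a small hard instance inside a large random one. Their reduction uses an NP oracle, success probability $2/3$, and the anticoncentration of Gaussian Permanents, since proved by Koehler and Leung [15]. Go, Jeong and Oh [16] obtain a similar precision for threshold and parity sampling with linearly many modes, assuming anticoncentration conjectures.

Here we prove that moments and cumulants are hard on average at this precision, directly for Haar-random interferometers and for orders up to linear in the number of modes. For lower orders we also prove that the sign of a cumulant is hard, so that no multiplicative approximation is easier. To our knowledge, neither average-case hardness nor hardness of approximation was previously known for photon-number cumulants.

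We take the idea of planting a small instance from Ref. [14], but two obstacles have to be removed. First, a cumulant vanishes on a direct sum, so a planted instance cannot simply be placed beside the random one. We splice it into the random part through two ports. Second, we know of no anticoncentration theorem for Montrealers. We avoid needing one by comparing nearby orders: the expected logarithm of a cumulant can never fall quickly with the order, so it can only rarely rise quickly.

Section 2 recalls the formulas we need and Sec. 3 states the results. Section 4 plants graphs in an interferometer, and Sec. 5 compares nearby orders. The reductions are completed in Sec. 6, and we conclude in Sec. 7. Four technical steps are proved in the appendices.

## 2 Background on moments and cumulants

We send $K$ copies of a zero-displacement single-mode Gaussian state into the first $K$ ports of an $\ell$-mode interferometer $U$, and vacuum into the others. The state is specified by $\bar n=\langle\hat a^\dagger\hat a\rangle>0$ and $\bar m=\langle\hat a^2\rangle$. Absorbing a phase into $U$, we take $\bar m\ge0$. Squeezed, lossy squeezed and squashed states have $\bar m>0$, while thermal states have $\bar m=0$.

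Let $P$ project onto the first $K$ coordinates, and let $u_i\in\mathbb C^\ell$ be the $i$th row of $U$, written as a column. The normal-ordered covariance matrix of the output consists of the $2\times2$ blocks $S(u_i,u_j)$, where

$$
S(u,v)=\begin{pmatrix}\bar n\,u^TPv^* & \bar m\,u^TPv\\ \bar m\,u^\dagger Pv^* & \bar n\,u^\dagger Pv\end{pmatrix}. \tag{1}
$$

Expanding the trace formula for the Montrealer of Ref. [1] gives the cumulant $\langle\langle\hat n_1\cdots\hat n_k\rangle\rangle$ as

$$
\kappa(u_1,\dots,u_k)=\frac12\sum \operatorname{tr}\big[S(u_{i_1},u_{i_2})S(u_{i_2},u_{i_3})\cdots S(u_{i_k},u_{i_1})\big], \tag{2}
$$

where the sum is over the $(k-1)!$ oriented cyclic orders of $1,\dots,k$. The moment $\langle\hat n_1\cdots\hat n_k\rangle$ is a sum over the set partitions $\pi$ of the modes,

$$
\mu(u_1,\dots,u_k)=\sum_\pi\prod_{I\in\pi}\kappa\big((u_i)_{i\in I}\big). \tag{3}
$$

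We use these equations to define $\kappa$ and $\mu$ for arbitrary vectors, and write $f$ for either function.

With $X=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ we have $S(u,v)^\dagger=S(v,u)$ and $S^*=XSX$, so $f$ is real. Multiplying one argument by $\alpha\in\mathbb C$ multiplies $f$ by $|\alpha|^2$. Thus $f$ is a Hermitian form in each argument, that is, a linear function of each $u_iu_i^\dagger$. For unit vectors $\|S\|\le\bar n+\bar m$, and therefore

$$
|f(u_1,\dots,u_k)|\le k!\,(\bar n+\bar m)^k. \tag{4}
$$

Throughout, a standard Gaussian vector in $\mathbb C^N$ has density $\pi^{-N}e^{-\|x\|^2}$, logarithms are natural, and $\log_+=\max(0,\log)$.

## 3 Gaussian states prepared with Haar-random interferometers

We fix the input state and assume that $\bar m/\bar n$ can be computed to $b$ bits in time polynomial in $b$. A family of devices is given by functions $K(h)\le\ell(h)\le h^{O(1)}$, computable in time polynomial in a size parameter $h$. Implicit constants may depend on the state and on the family.

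An order $k\ge2$ is *admissible* unless $K=\ell$ and $k$ is odd. In that case the cumulant is identically zero [1]. A *random instance* consists of a uniformly random admissible order $k\in(h,2h]$ and a Haar-random $U$. A procedure, possibly randomized, receives $h$, $k$ and polynomially many bits of each entry of $U$. We call its task #P-hard if every function in #P can be computed in randomized polynomial time using any procedure that performs the task for all large $h$.

Our first result concerns devices with

$$
K\ge5h,\qquad\text{and also }\ \ell-K\ge5h\ \text{ if }\bar m=0. \tag{5}
$$

Some condition on $\ell-K$ is needed for thermal light, since an interferometer leaves it unchanged when all the ports are filled.

**Result 1.** *Assume Eq. (5) and fix $0<\delta\le1$. It is #P-hard to estimate $\langle\langle\hat n_1\cdots\hat n_k\rangle\rangle$ to relative error $\exp(-h^\delta)$ with probability at least $h^{-\delta/30}$ on a random instance. The same holds for $\langle\hat n_1\cdots\hat n_k\rangle$.*

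For example, one may take $K=\ell=5h$ with any squeezed input, or $K=5h$ and $\ell=10h$ with any input.

Our second result concerns lower orders,

$$
K\ge10^6h^2,\qquad\text{and either }\ \ell-K\ge10^6h^2\ \text{ or }\ (K=\ell,\ \bar m>0). \tag{6}
$$

**Result 2.** *Assume Eq. (6) and fix $0<\delta\le1$. It is #P-hard to find the sign of $\langle\langle\hat n_1\cdots\hat n_k\rangle\rangle$ with probability at least $1-\exp(-h^\delta)$ on a random instance.*

A polynomial-time classical algorithm for either task would give $\mathsf P^{\#\mathsf P}=\mathsf{BPP}$, and a quantum one would give $\mathsf P^{\#\mathsf P}=\mathsf{BQP}$. We have not optimized the constants. Equation (6) implies Eq. (5), which we assume from now on.

## 4 Graph representation of planted modes

Let $u=(u_1,\dots,u_j)$, followed by a vector $z$, be orthonormal, with $2\le j+1\le2h$. Let $E$ be the orthogonal complement of $u_1,\dots,u_j$. We will construct orthonormal tuples $w=(w_1,\dots,w_d)$ in $E$, with $d\ge3$ odd, such that

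$$
f(u,w)=c\,f(u,z). \tag{7}
$$

The factor $c$ will depend on a graph of our choice, but not on $u$ or $z$.

### 4.1 Edges

Let $F$ be the space of real vectors supported on the first $K$ coordinates and orthogonal to the real and imaginary parts of $u_1,\dots,u_j,z$. Define $F'$ in the same way on the last $\ell-K$ coordinates. By Eq. (5), $\dim F\ge h$, and $\dim F'\ge h$ for thermal light. Any complex combination $v$ of vectors of $F$ and $F'$ is orthogonal to $u_1,\dots,u_j,z$ and satisfies $S(v,u_i)=S(v,z)=0$.

An *auxiliary pair* $(a,a')$ consists of a unit vector $a\in F$ and a unit vector $a'$. We take $a'\in iF$ if $\bar m>0$, and $a'\in F'$ if $\bar m=0$. All auxiliary vectors are chosen mutually orthogonal. The vectors $a+a'$ and $a-a'$ are then orthogonal, and Eq. (1) gives

$$
S(a\pm a',a\mp a')=J,\qquad S(a\pm a',a\pm a')=2\nu\,\mathbb 1, \tag{8}
$$

where

$$
(J,\gamma,\nu)=\begin{cases}(2\bar mX,\ 2\bar m,\ \bar n)&\text{if }\bar m>0,\\ (\bar n\mathbb 1,\ \bar n,\ \bar n/2)&\text{if }\bar m=0.\end{cases}
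$$

In both cases $J^2=\gamma^2\mathbb 1$. Vectors built from different pairs have $S=0$.

Given a graph with nonnegative edge weights, we assign one auxiliary pair to each edge. An edge of weight $\omega$ contributes $\omega(a+a')$ to one endpoint and $a-a'$ to the other. Let $\tilde w_v$ be the sum of the contributions to vertex $v$. These vectors are mutually orthogonal, and

$$
S(\tilde w_v,\tilde w_{v'})=\omega_{vv'}J\quad(v\ne v'),\qquad S(\tilde w_v,\tilde w_v)=\nu\|\tilde w_v\|^2\mathbb 1. \tag{9}
$$

After the additions described below, we set $w_v=\tilde w_v/\|\tilde w_v\|$.

### 4.2 Cumulants and Hamiltonian paths

Take a graph $H$ on the vertices $1,\dots,d$ with no edge between $1$ and $d$. We call these two vertices the ports and the others interior. With one more auxiliary vector $a_0\in F$, add $z+a_0$ to $\tilde w_1$ and $z-a_0$ to $\tilde w_d$. The vectors remain orthogonal. Each port now couples to the $u_i$ exactly as $z$ does, and no interior vertex couples to them.

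Consider a cycle with a nonzero contribution to $\kappa(u,\tilde w)$. Deleting the ports leaves at most two arcs, and no arc can contain both an interior vertex and one of the $u_i$. Hence one arc contains all the $u_i$ and the other contains all the interior vertices.

Summing over the second arc gives $W(H)J^{d-1}=W(H)\gamma^{d-1}\mathbb 1$, where $W(H)$ is the total weight of the Hamiltonian paths from $1$ to $d$. Summing over the first arc and taking the trace gives $2\kappa(u,z)$. The two orientations cancel the factor $1/2$ in Eq. (2). We obtain Eq. (7) with

$$
c=\frac{2\gamma^{d-1}W(H)}{\prod_v\|\tilde w_v\|^2}. \tag{10}
$$

The factor $\kappa(u,z)$ is unknown, so we need two graphs, one hard and one trivial. For Result 2 they must differ only in the last vector.

Let $B$ be an $n\times n$ matrix of nonnegative integers. Let $\operatorname{hp}B$ be the total weight of the directed Hamiltonian paths from $1$ to $n$ with arc weights $B_{ii'}$. Choose $b$ so that $2^b$ exceeds the total weight of all simple paths of $B$. Form a digraph on vertices $A_1,\dots,A_n,C_0,\dots,C_n$ with

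- arcs $C_{i-1}\to C_i$, $C_{i-1}\to A_i$, $A_i\to C_i$ and $C_n\to A_1$, of weight one;
- arcs $A_i\to A_{i'}$, for $i\ne i'$, of weight $2^bB_{ii'}$.

The only predecessors of $C_i$ are $C_{i-1}$ and $A_i$. A Hamiltonian path starting at $C_0$ must therefore visit $C_0,\dots,C_n$ in order, with a detour through each $A_i$ in some subset. It then either stops, or visits the remaining $A_i$ starting from $A_1$.

Exactly one such path ends at $C_n$. Those ending at $A_n$ correspond to the simple paths of $B$ from $1$ to $n$. Their total weight $W_1$ satisfies

$$
\operatorname{hp}B=\lfloor W_1/2^{b(n-1)}\rfloor. \tag{11}
$$

To obtain an undirected graph, replace each vertex $V$ by a path $V^-V^0V^+$ with unit weights, and each arc $V\to V'$ by an edge $V^+V'^-$ of the same weight. Join port $1$ to $C_0^-$, and join port $d=6n+5$ to both $C_n^+$ and $A_n^+$. Since $V^0$ has degree two, the Hamiltonian paths between the ports correspond to the directed paths just described.

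Give the two edges at port $d$ the weights $(1,0)$ or $(0,1)$, placing the factor $\omega$ on the side of the port. This defines tuples $w^0$ and $w^1$ that differ only in their last vector. The last vectors have equal norms before normalization, so the factors in Eq. (7) satisfy $c_1/c_0=W_1$.

### 4.3 Moments and Permanents

For moments we set $w_d=z$ and place a graph on the other $d-1=2n$ vectors. Take the bipartite graph with biadjacency matrix $B$, and write $\omega$ for its weighted adjacency matrix. To each $\tilde w_v$ add a real multiple of $a+a'$, from a new auxiliary pair, so that $\|\tilde w_v\|^2=2^b\gamma/\nu$. This is possible for large enough $b$.

Cumulants that involve both a graph vertex and one of $u_1,\dots,u_j,z$ vanish, so Eq. (3) factorizes. All cycles of the graph are even, and Eqs. (2) and (9) give Eq. (7) with

$$
c_1=\nu^{2n}\sum_{T\subseteq\{1,\dots,2n\}}2^{-b|T|}\operatorname{per}\omega[T]. \tag{12}
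$$

Here $T$ is the set of vertices that are not singletons of the partition. The graph without edges gives $c_0=\nu^{2n}$. If $2^b>\sum_T\operatorname{per}\omega[T]$, then $2^{2nb}c_1/c_0$ is an integer whose residue modulo $2^b$ is $\operatorname{per}\omega=(\operatorname{per}B)^2$.

We can summarize both constructions as follows. There is a number $L_0$, polynomial in the bit length of $B$, such that

- $d$ and the number of auxiliary vectors are at most $L_0$;
- $2^{-L_0}\le c_0\le2^{L_0}$;
- an approximation of $c_1/c_0$ within $2^{-L_0}$ determines $\operatorname{hp}B$ or $\operatorname{per}B$ in polynomial time.

Below, $L$ is a large integer, and we assume $L\ge\max(L_0,\log\ell)$ and $h\ge2L_0$.

## 5 Typical size of moments and cumulants

### 5.1 Lines through a planted interferometer

For linearly independent $x=(x_1,\dots,x_d)\in E^d$, let $q(x)=(q_1,\dots,q_d)$ be the Gram–Schmidt orthonormalization. If $u$ consists of Haar-random rows and $x$ is standard Gaussian, then $(u,q(x))$ consists of $j+d$ Haar-random rows. Rational paths of this kind were used for random circuits by Movassagh [17]. Since we move only $d$ rows, the degree will not depend on $k$ or $\ell$.

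Let $\Delta_i$ be the Gram determinant of $x_1,\dots,x_i$, with $\Delta_0=1$. The projector onto the span of these vectors is a polynomial of degree $2i$ divided by $\Delta_i$, and $q_iq_i^\dagger$ is the difference of two consecutive projectors. Since $f$ is linear in each $q_iq_i^\dagger$,

$$
f(u,q(x))=\frac{\Phi(x)}{\Omega(x)},\qquad\Omega=\prod_{i=1}^d\Delta_{i-1}\Delta_i, \tag{13}
$$

where $\Phi$ is a real polynomial of degree at most $2d^2$ in the real and imaginary parts of $x$. For orthonormal $x$ we have $\Omega=1$. For standard Gaussian $g$, Hadamard's inequality $\Delta_i\le\prod_{i'\le i}\|g_{i'}\|^2$ gives

$$
\mathbb E\log_+\Omega(g)\le d^2\log(1+\ell). \tag{14}
$$

Now let $g$ be standard Gaussian in a space of dimension $N\le2d\ell$, and let $w$ be a point of that space with $\|w\|^2\le2d$. Consider the line

$$
g_t=(1+t)g-tw,
$$

which passes through $w$ at $t=-1$. For every nonnegative function $\psi$ we claim that

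$$
\mathbb E\,\psi(g)\le e\,\mathbb E\,\psi(g_t)\qquad\text{for }0\le t\le t_0=\frac1{6d\ell}. \tag{15}
$$

Indeed, the density of $g$ divided by that of $g_t$ is

$$
(1+t)^{2N}\exp\!\left[\frac{\|x+tw\|^2}{(1+t)^2}-\|x\|^2\right].
$$

Since $\|x+tw\|^2\le(1+t)(\|x\|^2+t\|w\|^2)$, this ratio is at most $\exp[t(2N+\|w\|^2)]\le e$.

Equation (15) shows that $\Phi$ is rarely much smaller than its value at a planted point. Suppose that $\Phi(w)\ne0$, and factor $p(t)=\Phi(g_t)$ over its complex roots $\rho$. For $0\le t\le t_0$,

$$
\left|\frac{p(-1)}{p(t)}\right|\le\prod_\rho\left(1+\frac2{|t-\rho|}\right).
$$

The average of $\log(1+2/|t-\rho|)$ over $[0,t_0]$ is largest when $\rho=t_0/2$, where it is at most $\log(17/t_0)$. Averaging Eq. (15) over $t$ therefore gives

$$
\mathbb E\log_+\left|\frac{\Phi(w)}{\Phi(g)}\right|\le2e\,d^2\log(17/t_0)=O(d^2\log\ell). \tag{16}
$$

Combining Eqs. (7), (13), (14) and (16), any construction with $c\neq0$ yields

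$$
\mathbb E_g\log_+\left|\frac{f(u,z)}{f(u,q(g))}\right|\le\big|\log|c|\big|+O(d^2\log\ell) \tag{17}
$$

whenever $f(u,z)\neq0$.

### 5.2 Comparison of nearby orders

For Haar-random rows, define $\lambda_k=\mathbb E\log|f(u_1,\dots,u_k)|$. We first show that

$$
|\lambda_k|=O(h\log\ell)\qquad\text{for all admissible }k\le2h. \tag{18}
$$

The upper bound on $\lambda_k$ follows from Eq. (4).

For the lower bound we begin with $k=2,3$. Equations (13), (14) and (16) also hold when $j=0$. They give $\lambda_k\ge-O(\log\ell)$ as soon as $f$ takes a fixed nonzero value on some orthonormal $k$-tuple. The following tuples suffice.

- For moments, the first $k$ basis vectors give $\bar n^k$.
- For the second cumulant, a single edge gives $\gamma^2/4$.
- For the third cumulant, which is admissible only when $K<\ell$, take a triangle and use the last basis vector as $a'$ on one edge. The block of that edge is $\bar n\mathbb 1+\bar mX$, and the normalized vectors give $2\gamma^2\bar n/64$.

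Next apply Eq. (17) with $d=3$, using a path for cumulants and two isolated vertices for moments. This gives $\lambda_{k+2}\ge\lambda_k-O(\log\ell)$, and Eq. (18) follows by induction. In particular, $f$ is almost surely nonzero at every admissible order.

We now return to the constructions for a matrix $B$. Choose a uniformly random admissible $k\in(h,2h]$, and put $j=k-d$. Choose Haar-random rows $(u,z)$ and, given $u$, an independent standard Gaussian $g\in E^d$. Let

$$
Y=\log|f(u,q(g))|-\log|f(u,z)|.
$$

The mean of $Y$ is the average of $\lambda_k-\lambda_{k-d+1}$ over at least $(h-1)/2$ orders. Since $d-1$ is even, the shift preserves admissibility and the sum telescopes. At most $2(d-1)$ terms remain, so Eq. (18) gives $\mathbb EY=O(d\log\ell)$.

On the other hand, Eq. (17) with $c=c_0$ bounds the mean of the negative part of $Y$ by $O(L^3)$. The positive part therefore also has mean $O(L^3)$. Markov's inequality and Eq. (14) give

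$$
\Pr[Y>L^5]+\Pr[\log\Omega(g)>L^5]=O(L^{-2}). \tag{19}
$$

This estimate takes the place of anticoncentration. It does not locate the typical value of $f$, but it shows that the planted value is rarely much smaller than the random one.

## 6 Complexity theory: from the worst case to the average case

### 6.1 Ratios of moments and cumulants

Both results follow from the hardness of estimating a ratio. Choose $k$ as above. Draw two Haar-random orthonormal $k$-tuples that share their first $k-r$ vectors and are otherwise conditionally independent. A *ratio estimator* returns the value of $f$ on the second tuple divided by its value on the first, to relative error $\frac12e^{-L^{13}}$, with probability at least $1/L$.

We allow $r=d$ for either function, and $r=1$ for cumulants. We show that a ratio estimator produces, in time polynomial in $h$ and $L$, a list that contains $\operatorname{hp}B$ or $\operatorname{per}B$ with high probability.

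Sample $k,u,z$, and construct $w^0,w^1$ as in Sec. 4. A point $x\in E^{d+r}$ describes two $d$-tuples $x^0,x^1$ that share their first $d-r$ vectors. In particular, $w^0$ and $w^1$ together define a point $w$. Call the estimator on $(u,q(x^0))$ and $(u,q(x^1))$. Say that the call is *good* if it succeeds and, for $i=0,1$,

$$
|f(u,q(x^i))|\le e^{L^5}|f(u,z)|,\qquad\Omega(x^i)\le e^{L^5}.
$$

For standard Gaussian $x$, Eq. (19) shows that the call is good with probability at least $1/(2L)$.

Now draw one standard Gaussian $g\in E^{d+r}$ and make calls at $x=g_t$ for the $L^7$ values

$$
t=t_0/L^7,\ 2t_0/L^7,\ \dots,\ t_0.
$$

Apply Eq. (15) conditionally on $k,u,z,w$. It shows that each call is good with probability at least $1/(2eL)$. Hence, with probability at least $1/(4eL)$, a fraction at least $1/(4eL)$ of the calls are good. For large $L$, this is more than $3L^5$ calls.

The polynomials $p_i(t)=\Phi(g_t^i)$ have degree at most $2L^2$, and Eq. (7) gives

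$$
\frac{p_1(-1)}{p_0(-1)}=\frac{c_1}{c_0}. \tag{20}
$$

Multiply each answer by the known number $\Omega(g_t^1)/\Omega(g_t^0)$ and round it to a rational $y_t$. At every good call,

$$
\begin{aligned}
\max\big(|p_0(t)|,|p_1(t)|\big)&\le e^{L^6}|p_0(-1)|,\\
|y_t\,p_0(t)-p_1(t)|&\le e^{-L^{13}}|p_1(t)|.
\end{aligned}\tag{21}
$$

The first line uses $|p_0(-1)|=c_0|f(u,z)|\ge2^{-L}|f(u,z)|$.

Appendix A turns such data into a list of polynomial length with an entry within $2^{-L}$ of $p_1(-1)/p_0(-1)$. By Eq. (20) and Sec. 4, we obtain a list that contains $\operatorname{hp}B$ or $\operatorname{per}B$. Repeating the whole procedure and merging the lists makes the failure probability exponentially small.

Appendix B shows that such lists suffice to compute $\operatorname{hp}$ or $\operatorname{per}$ on $(0,1)$-matrices. Both problems are #P-complete [18]. Appendix D explains why finite precision is enough.

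It remains to construct ratio estimators. We set

$$
L=\lfloor h^{\delta/14}\rfloor,
$$

and choose $h$ to be a polynomial in the bit length of $B$ that is large enough for the assumptions at the end of Sec. 4.

### 6.2 Hardness of estimation

Suppose that a procedure performs the task of Result 1. Take $r=d$, complete each of the two tuples to a unitary at random, and divide the two estimates.

Let $s$ be the probability that the procedure succeeds, conditioned on $k$ and the shared rows. Both calls succeed with probability

$$
\mathbb E s^2\ge(\mathbb Es)^2\ge h^{-\delta/15}\ge1/L
$$

for large $h$. The quotient then has relative error at most $3\exp(-h^\delta)\le\frac12e^{-L^{13}}$. This is a ratio estimator, which proves Result 1.

The randomness of the order was used only to bound $\mathbb EY$. If $L\ge h$, Eq. (18) already gives $\mathbb EY=O(L^3)$ at each order. Taking $L=h^C$ for an integer $C\ge1$, the same proof applies to any prescribed, efficiently computable admissible order $k(h)\in(h,2h]$. It then gives hardness for success probability $h^{-C/2}$ and relative error $\exp(-h^{14C})$. In particular, exact evaluation at that order is #P-hard on any inverse-polynomial fraction of the interferometers.

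### 6.3 Hardness of the sign

Suppose now that a procedure performs the task of Result 2. We use it to locate zeros by bisection, an idea from the worst-case argument of Aaronson and Arkhipov [11]. Here every query will be Haar distributed before conditioning on earlier answers.

Take $r=1$, so that the two tuples share $u_1,\dots,u_{k-1}$. Give their last vectors independent random lengths, making them independent standard Gaussian vectors $y,y'$ in the orthogonal complement of the shared rows. For real $\tau$,

$$
\kappa(u_1,\dots,u_{k-1},y+\tau y')=\alpha_0+2\alpha_1\tau+\alpha_2\tau^2. \tag{22}
$$

Appendix C uses Eq. (6) to show that, with probability at least $10^{-5}$, there is a number $v>0$ such that

$$
\alpha_0>v/24,\qquad\alpha_2<-v/24,\qquad|\alpha_0|,|\alpha_1|,|\alpha_2|\le10^3v. \tag{23}
$$

In that case Eq. (22) has a positive root $\tau_+$ and a negative root $\tau_-$, both of modulus between $2^{-16}$ and $2^{16}$. Their product is $\alpha_0/\alpha_2$. The ratio of the two normalized cumulants is therefore

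$$
\frac{\alpha_2/\|y'\|^2}{\alpha_0/\|y\|^2}=\frac{\|y\|^2}{\|y'\|^2\,\tau_+\tau_-}. \tag{24}
$$

Run $b=\lfloor h^\delta\rfloor$ steps of bisection on each of $[0,2^{16}]$ and $[-2^{16},0]$, querying the sign with last row $(y+\tau y')/\|y+\tau y'\|$. For each fixed $\tau$, this row is uniformly distributed in the complement of the shared rows. Completing the unitary at random thus gives a random instance.

At most $2^{b+1}$ values of $\tau$ can ever be queried. A union bound over all of them shows that some answer is wrong with probability at most $2^{b+1}\exp(-h^\delta)=o(1)$.

Hence, with probability bounded below by a positive constant, Eq. (24) gives the ratio to relative error $O(2^{-b})\le\frac12e^{-L^{13}}$. This is a ratio estimator, which proves Result 2.

## 7 Conclusion

We have strengthened the #P-hardness of photon-number moments and cumulants in three respects. It holds for Haar-random interferometers, it survives approximation, and it covers every non-vacuum, zero-displacement Gaussian source. In particular, squashed and thermal light are easy to sample, yet their high-order correlations are hard to calculate in the same sense as those of squeezed light.

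The results have limits. At the stated precision they require the order to be drawn from a window. Our bound for one prescribed order needs a much smaller error. They also do not cover orders larger than the number of sources. Finally, we have shown hardness for a small error with a large failure probability, and for an arbitrary multiplicative error with a small failure probability. Whether it persists when both are inverse polynomial is the analogue for cumulants of the Permanent-of-Gaussians conjecture [11], and we leave it open.

## Appendix A: Decoding a rational function

Let $p_0,p_1$ be unknown real polynomials of degree at most $2L^2$, with $p_0(-1)\neq0$. We are given rationals $y_t$ at $L^7$ rational points of $[0,1]$, spaced by at least $e^{-3L}$. At least $3L^5$ of the points satisfy Eq. (21). We find a short list with an entry within $2^{-L}$ of $p_1(-1)/p_0(-1)$.

The method is Sudan's list decoding [19] with error estimates. Related algorithms for noisy real data appear in Refs. [20–22].

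We repeatedly use the following consequence of Lagrange's formula. If a polynomial of degree less than $N$ is bounded by $A$ at $N$ points of $[-1,1]$ spaced by at least $\theta$, then

$$
\text{the absolute values of its coefficients sum to at most }AN(3/\theta)^N. \tag{A1}
$$

For the analysis, rescale both polynomials so that $p_0(-1)=1$. By Eqs. (21) and (A1), $p_0$, $p_1$ and their derivatives are bounded by $e^{O(L^6)}$ on $[-1,1]$.

Put $(\xi_t,\zeta_t)=(1,y_t)$ if $|y_t|\le1$, and $(\xi_t,\zeta_t)=(1/y_t,1)$ otherwise. By exact linear algebra, find a nonzero polynomial

$$
Q(t;\xi,\zeta)=\sum_{i=0}^{L^5}\sum_{i'=0}^{L^2}Q_{ii'}\,t^i\,\xi^{L^2-i'}\zeta^{i'}
$$

that vanishes at all the triples $(t;\xi_t,\zeta_t)$. It exists because there are more than $L^7$ coefficients. Normalize it so that $\max|Q_{ii'}|=1$.

At a point satisfying Eq. (21), the pair $(p_0(t),p_1(t))$ is within $e^{L^6-L^{13}}$ of a multiple of $(\xi_t,\zeta_t)$. By homogeneity, $Q$ vanishes at that multiple. Therefore

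$$
R(t)=Q\big(t;p_0(t),p_1(t)\big)
$$

is bounded by $e^{-L^{13}+O(L^8)}$ at these points. Its degree is at most $L^5+2L^4<3L^5$. By Eq. (A1), a bound of the same form holds on all of $[-1,1]$.

The polynomial $Q(-1;1,y)$ might vanish identically, so we use the nearby points

$$
t_*=-1+i\,2^{-L^7},\qquad i=0,\dots,L^5.
$$

At each of them, the derivative bound gives $p_0(t_*)=1+O(e^{-L^7/2})$. It also shows that $y_*=p_1(t_*)/p_0(t_*)$ is within $e^{-L^7/3}$ of $p_1(-1)$. Consequently, the polynomial $\chi(y)=Q(t_*;1,y)$ satisfies

$$
|\chi(y_*)|\le e^{-L^{13}+O(L^8)}. \tag{A2}
$$

Since some $Q_{ii'}$ has modulus one, Eq. (A1) shows that, for at least one choice of $t_*$, some coefficient of $\chi$ has modulus at least $e^{-O(L^{12})}$. Fix this choice.

Suppose that every root $\rho$ of $\chi$ were at distance at least $\theta=e^{-L^7}$ from $y_*$. Factoring $\chi$, each of its coefficients would have modulus at most

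$$
|\chi(y_*)|\prod_\rho\frac{1+|\rho|}{|y_*-\rho|}\le|\chi(y_*)|\left(\frac{2+|y_*|}{\theta}\right)^{L^2}\le e^{-L^{13}+O(L^9)}.
$$

This is a contradiction for large $L$, so a root lies within $\theta$ of $y_*$.

For every $t_*$ with $\chi\not\equiv0$, approximate all the roots of $\chi$ to accuracy $\theta$, which takes polynomial time [23]. Their real parts form the required list.

## Appendix B: From lists to values

Let $\mathcal F$ be $\operatorname{hp}$ or $\operatorname{per}$. Suppose that, for every nonnegative integer matrix, we can produce in polynomial time a list that contains its value of $\mathcal F$, except with exponentially small probability. We show how to compute $\mathcal F$ on $n\times n$ $(0,1)$-matrices. The argument is a standard one [24–26], included for completeness.

Both functions have an expansion

$$
\mathcal F(B)=\sum_iB_{1i}\,\mathcal F(B^{(i)}) \tag{B1}
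$$

in matrices of one smaller order. For the Permanent, these are the minors. For $\operatorname{hp}$, the index $i$ runs over the vertices other than the first and the last, and $B^{(i)}$ is obtained by deleting the first vertex and making $i$ the new first vertex. Matrices of order two are evaluated directly.

Choose a prime $p$ between $2^{n^2}$ and $2^{n^2+1}$. It exceeds the desired value, so it suffices to evaluate $\mathcal F$ over $\mathbb F_p$ on matrices of order at most $n$.

Given such a matrix $B$, interpolate a matrix $B(x)$ of polynomials of degree less than $n$ with $B(i)=B^{(i)}$. Lift its coefficients to $\{0,\dots,p-1\}$. For a sufficiently large $b=\operatorname{poly}(n)$, the digits of $\mathcal F(B(2^b))$ in base $2^b$ are the coefficients of the lifted polynomial $\mathcal F(B(x))$.

One list therefore gives polynomially many candidates for $\mathcal F(B(x))$ over $\mathbb F_p$, each of degree at most $n^2$. A random $x_0\in\mathbb F_p$ separates all the distinct candidates, except with probability $\operatorname{poly}(n)/p$. A single recursive evaluation of $\mathcal F(B(x_0))$ identifies the correct candidate, and Eq. (B1) then gives $\mathcal F(B)$. There are at most $n$ levels with one call each, so the total time is polynomial.

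## Appendix C: Both signs of a cumulant

We prove Eq. (23). Let $V$ be the matrix with columns $u_1,\dots,u_{k-1}$. On their orthogonal complement, write

$$
\kappa(u_1,\dots,u_{k-1},y)=y^\dagger\mathcal Qy,\qquad v=\|\mathcal Q\|_F,
$$

where $\|\cdot\|_F$ is the Frobenius norm. By Sec. 5.2, $v>0$ almost surely. We first show that, with probability at least $1/2$,

$$
|\operatorname{tr}\mathcal Q|\le v/24. \tag{C1}
$$

In Eq. (2), group the cycles according to the two neighbours of $y$, which are distinct for $k\ge3$. This writes the cumulant as half the trace of

$$
\sum_{i\ne i'}S(y,u_i)\,R_{ii'}\,S(u_{i'},y),
$$

where $R_{ii'}$ sums the paths from $i$ to $i'$ through all the other shared rows. This $2\times2$ matrix is Hermitian, and complex conjugation acts on it as conjugation by $X$. Its two diagonal entries are therefore equal.

Taking the first of them, the cumulant is a Hermitian form, with zero diagonal, in the quantities $u_i^\dagger Py$ and $u_i^TPy$. We omit the second family if $\bar m=0$. We omit the first if $K=\ell$, where it vanishes.

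Put $p=K/\ell$, and divide the two families by $\sqrt{p(1-p)}$ and $\sqrt p$, respectively. Let $\mathcal R$ be the matrix of the form in these variables, and let $\mathcal C$ be their covariance matrix for standard Gaussian $y$. The nonzero eigenvalues of $\mathcal Q$ are those of $\mathcal C^{1/2}\mathcal R\,\mathcal C^{1/2}$. Since $\operatorname{tr}\mathcal R=0$,

$$
|\operatorname{tr}\mathcal Q|\le\|\mathcal R\|_F\|\mathcal C-\mathbb 1\|_F,\qquad v\ge\|\mathcal R\|_F\big(1-\|\mathcal C-\mathbb 1\|_F\big).
$$

It is enough to prove that $\|\mathcal C-\mathbb 1\|_F\le1/25$.

The covariance of $y$ is $\mathbb 1-VV^\dagger$. With $G=V^\dagger PV$ and $T=V^\dagger PV^*$, the blocks of $\mathcal C$ are therefore

$$
\mathcal C_{11}=\frac{G-G^2}{p(1-p)},\qquad\mathcal C_{12}=\frac{(\mathbb 1-G)T}{p\sqrt{1-p}},\qquad\mathcal C_{22}=\frac{G^*-T^\dagger T}{p}.
$$

The standard fourth moments of a Haar unitary give, for $i\ne i'$,

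$$
\begin{aligned}
\mathbb E|G_{ii}-p|^2&=\frac{p(1-p)}{\ell+1},&\qquad\mathbb E|G_{ii'}|^2&=\frac{\ell\,p(1-p)}{\ell^2-1},\\
\mathbb E|T_{ii}|^2&=\frac{2p}{\ell+1},&\mathbb E|T_{ii'}|^2&=\frac p{\ell+1}.
\end{aligned}
$$

By Markov's inequality, with probability at least $1/2$ we have both

$$
\|G-p\mathbb 1\|_F^2\le\frac{32h^2p(1-p)}\ell,\qquad\|T\|_F^2\le\frac{32h^2p}\ell.
$$

If $K=\ell$, only $\mathcal C_{22}=\mathbb 1-T^\dagger T$ remains, and Eq. (6) gives $\|T^\dagger T\|_F\le32\cdot10^{-6}$.

Otherwise, Eq. (6) gives $\ell p(1-p)\ge10^6h^2/2$. With $\theta=0.008$, it follows that

$$
\|G-p\mathbb 1\|_F\le\theta p(1-p),\qquad\|T\|_F\le\theta p\sqrt{1-p}.
$$

Using also $0\le G\le\mathbb 1$, each block of $\mathcal C-\mathbb 1$ has Frobenius norm at most $\theta+\theta^2$. Thus $\|\mathcal C-\mathbb 1\|_F\le2(\theta+\theta^2)<1/25$, which proves Eq. (C1).

Now fix rows that satisfy Eq. (C1), and let $Z=y^\dagger\mathcal Qy-\operatorname{tr}\mathcal Q$. In an eigenbasis of $\mathcal Q$, this is a weighted sum of independent centered exponential variables. Hence $\mathbb EZ^2=v^2$ and $\mathbb EZ^4\le9v^4$.

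Hölder's inequality gives $\mathbb E|Z|\ge v/3$, so the positive and negative parts of $Z$ each have mean at least $v/6$. By the Cauchy–Schwarz inequality, each of the events $Z>v/12$ and $Z<-v/12$ has probability at least $1/144$. Since $y$ and $y'$ are independent, the first two inequalities of Eq. (23) hold together with probability at least $144^{-2}$.

Finally, $\alpha_0$, $\alpha_1=\operatorname{Re}y^\dagger\mathcal Qy'$ and $\alpha_2$ each have second moment at most $2v^2$. The last condition of Eq. (23) thus fails with probability at most $6\cdot10^{-6}$. Altogether, Eq. (23) holds with probability at least $\frac12(144^{-2}-6\cdot10^{-6})>10^{-5}$.

## Appendix D: Finite precision

We described the reduction using exact real vectors. All of them can be obtained from Gaussian samples by arithmetic, square roots and Gram–Schmidt steps.

This includes the auxiliary vectors. The real and imaginary parts of $Pu_1,\dots,Pu_j,Pz$ span the same space as those of the projected Gaussian vectors from which these rows were generated. Orthonormalizing the latter, followed by fresh real Gaussian vectors, gives the required vectors of $F$. The same applies to $F'$.

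Each pivot in these steps is the distance of a Gaussian vector, possibly shifted, from a proper subspace. For any polynomial $b$, all the pivots exceed $2^{-\operatorname{poly}(h,b)}$ except with probability $2^{-b}$. The real and imaginary parts of an entry of a Haar unitary have polynomially bounded densities, so they stay this far from a rounding boundary with the same probability. Taking $b$ large enough also covers the union bound in Sec. 6.3.

We add these conditions to the definition of a good call before applying Eq. (15), which changes its probability negligibly. Arithmetic with polynomially many bits then reproduces the rounded queries at every good call, and gives $\Omega$ to the relative precision needed in Eq. (21). The other calls may return arbitrary values. Appendices A and B operate on rational data.

## References

1. Y. Cardin and N. Quesada, *Photon-number moments and cumulants of Gaussian states*, arXiv:2212.06067.
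2. C. S. Hamilton et al., *Gaussian boson sampling*, Phys. Rev. Lett. **119**, 170501 (2017).
3. D. S. Phillips et al., *Benchmarking of Gaussian boson sampling using two-point correlators*, Phys. Rev. A **99**, 023836 (2019).
4. H.-S. Zhong et al., *Phase-programmable Gaussian boson sampling using stimulated squeezed light*, Phys. Rev. Lett. **127**, 180502 (2021).
5. L. S. Madsen et al., *Quantum computational advantage with a programmable photonic processor*, Nature **606**, 75 (2022).
6. T. Dodd et al., *A fast and frugal Gaussian boson sampling emulator*, arXiv:2511.14923.
7. D. Grier and L. Schaeffer, *New hardness results for the permanent using linear optics*, CCC (2018).
8. J. F. F. Bulmer, J. Martínez-Cifuentes, B. A. Bell and N. Quesada, *Simulating lossy and partially distinguishable quantum optical circuits*, arXiv:2412.17742.
9. C. Fan and M. Kang, *Counting Hamiltonian cycles and perfect matchings in $2^{n-\Omega(n)}$ time*, arXiv:2612.22254.
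10. A. Meiburg, *Inapproximability of positive semidefinite permanents and quantum state tomography*, FOCS (2022).
11. S. Aaronson and A. Arkhipov, *The computational complexity of linear optics*, Theory Comput. **9**, 143 (2013).
12. R. J. Lipton, *New directions in testing*, in Distributed Computing and Cryptography (1991).
13. A. Deshpande et al., *Quantum computational advantage via high-dimensional Gaussian boson sampling*, arXiv:2102.12474.
14. A. Bouland, I. Datta, B. Fefferman and F. Hernández, *Exponential improvements to the average-case hardness of BosonSampling*, arXiv:2411.04566.
15. F. Koehler and P. K. Leung, *Anticoncentration of the permanent in Ginibre ensembles*, arXiv:2607.20329.
16. B. Go, H. Jeong and C. Oh, *Threshold and parity BosonSampling in the linear-mode regime*, arXiv:2608.24008.
17. R. Movassagh, *Efficient unitary paths and quantum computational supremacy*, arXiv:1810.04681.
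18. L. G. Valiant, *The complexity of computing the permanent*, Theor. Comput. Sci. **8**, 189 (1979); *The complexity of enumeration and reliability problems*, SIAM J. Comput. **8**, 410 (1979).
19. M. Sudan, *Decoding of Reed Solomon codes beyond the error-correction bound*, J. Complexity **13**, 180 (1997).
20. S. Arora and S. Khot, *Fitting algebraic curves to noisy data*, J. Comput. Syst. Sci. **67**, 325 (2003).
21. A. Bouland, B. Fefferman, Z. Landau and Y. Liu, *Noise and the frontier of quantum supremacy*, arXiv:2102.01738.
22. Y. Quek, *Quantum advantage from random geometrically-two-local Hamiltonian dynamics*, arXiv:2510.06321.
23. V. Y. Pan, *Univariate polynomials: nearly optimal algorithms for numerical factorization and root-finding*, J. Symb. Comput. **33**, 701 (2002).
24. J.-Y. Cai and L. A. Hemachandra, *A note on enumerative counting*, Inf. Process. Lett. **38**, 215 (1991).
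25. C. Lund, L. Fortnow, H. Karloff and N. Nisan, *Algebraic methods for interactive proof systems*, J. ACM **39**, 859 (1992).
26. J.-Y. Cai, A. Pavan and D. Sivakumar, *On the hardness of permanent*, STACS (1999).
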